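# Phase transitions at finite strength in long-range deformations of Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can imaginary-time evolution by a long-range quadratic Hamiltonian take a trivial Gaussian state through a phase transition at a finite, non-zero strength $\beta$? Pereira, Manoj and Murciano found no such transition in two families of power-law deformations of the Kitaev chain. We prove that one occurs when hopping and pairing decay with different exponents, $\alpha_h$ and $\alpha_p$, and we determine the phase diagram for all values of both. A transition at $0<\beta<\infty$ takes place exactly when the hopping tail is $J/(2r)$ with $J>0$ and the pairing decays faster. It leads to the topological phase at $\beta_c=\min(1,\alpha_p-1)/(2J)$. For $\alpha_p\ge2$ it is of infinite order: the order parameters vanish with an essential singularity, and the entanglement entropy diverges as $1/|\beta-\beta_c|$. For $1<\alpha_p<2$ the string order parameter jumps. The range of the couplings is optimal: in every dimension $d$, quadratic couplings of order $r^{-d}$ can drive a transition, while couplings of order $r^{-\alpha}$ with $\alpha>d$ cannot.

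## 1 Introduction

Acting on a reference state with a non-unitary operator $e^{\beta H}$ produces a family of wave functions, and one would like to know when this family crosses a phase boundary. If the amplitudes are Boltzmann weights, this is a question of classical statistical mechanics [2]. A paramagnet deformed by long-range Ising couplings, for instance, inherits the transition of the classical long-range chain [3]. A similar mapping has recently been used for power-law quantum channels [4]. A translation-invariant Gaussian deformation is more constrained. It acts on each pair of momenta separately and analytically in $\beta$, so it is not evident that it can produce a transition at all.

Pereira, Manoj and Murciano [1] posed this question for the Kitaev chain [5], with a long-range Kitaev Hamiltonian [6] as the generator. Their pairing decays as $r^{-\alpha}$, and their hopping is either short-ranged or decays with the same exponent. They found that the infrared character of a trivial state changes only at $\beta=\infty$ if $\alpha>1$, and already at $\beta=0^+$ if $\alpha\le1$. Neither family has a transition in between.

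Here we keep their protocol and treat the two exponents as independent, as has been done for ground states [7]. This reveals a line of transitions at finite strength, whose critical behavior can be derived rigorously. The mechanism combines two known ideas. The phase of a paired state is fixed by its pair amplitude at small momentum [8]. Logarithmic energies can compete with logarithmic entropies, as in the inverse-square Ising chain, which also has an essential singularity and a jump in its order parameter [9].

### Summary of the main results

We deform the trivial Kitaev ground state with hopping $J/(2r^{\alpha_h})$ and pairing $\Delta/(2r^{\alpha_p})$, where $\Delta>0$. Arbitrary real, translation-invariant, finite-range quadratic terms may be added. The full phase diagram is the following.

| Exponents | State for $\beta>0$ |
|---|---|
| $\alpha_h>1,\ \alpha_p>1$ | trivial |
| $\alpha_h>1,\ \alpha_p=1$ | critical-like, with $\beta$-dependent effective central charge |
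| $\alpha_h=1\le\alpha_p,\ J<0$ | trivial |
| $\alpha_h=1\le\alpha_p,\ J>0$ | **trivial for $\beta<\beta_c$, topological for $\beta>\beta_c$** |
| $\alpha_h<1,\ \alpha_h<\alpha_p$ | topological if $J>0$, trivial if $J<0$ |
| $\alpha_p<1,\ \alpha_p\le\alpha_h$ | critical-like, with $\beta$-independent effective central charge |

We call the fourth row the *marginal line*. On it,

$$\beta_c=\frac{\min(1,\alpha_p-1)}{2J},\tag{1}$$

independently of the finite-range terms and of the parameters of the initial state. The two families of Ref. [1] are $\alpha_h=\infty$ and $\alpha_h=\alpha_p$, and the table confirms their conclusions for a trivial initial state. They meet the marginal line only at its endpoint $\alpha_p=1$, where $\beta_c=0$.

For $\alpha_p\ge2$ the transition is continuous. The state at $\beta_c$ has logarithmic entanglement, and the order parameters on either side vanish as $\exp(-\mathrm{const}/|\beta-\beta_c|)$ with explicit constants. The free energy is infinitely differentiable but not analytic at $\beta_c$.

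For $1<\alpha_p<2$ the state remains trivial up to and including $\beta_c$, where the string order drops discontinuously to zero. The entanglement entropy diverges only from the topological side, with a universal coefficient.

We also show that $\alpha=d$ is the sharp threshold in every dimension. For $\alpha>d$, transitions are excluded even with disorder and several bands.

Section 2 sets up the model and states the phase diagram. Sections 3 and 4 treat entanglement and correlations, and Sec. 5 treats the entanglement spectrum and the partition function. The longer proofs are in the appendices. All results are analytical.

## 2 Non-unitary evolution with two decay exponents

The reference state $|\psi(0)\rangle$ is the ground state of

$$H_0=-\frac12\sum_j\big(c_j^\dagger c_{j+1}+\gamma\,c_j^\dagger c_{j+1}^\dagger+\mathrm{h.c.}\big)+h\sum_jc_j^\dagger c_j,\qquad h>1,\quad\gamma>0.\tag{2}$$

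We use an antiperiodic ring with an even number $N$ of sites, so that every momentum $k$ has a distinct partner $-k$. The deformed state is $|\psi(\beta)\rangle\propto e^{\beta H}|\psi(0)\rangle$, where

$$H=\frac12\sum_n\sum_{|l|<N/2}\big(2A_lc_n^\dagger c_{n+l}+B_lc_n^\dagger c_{n+l}^\dagger-B_lc_nc_{n+l}\big),\tag{3}$$

$$A_l=\frac{J}{2|l|^{\alpha_h}}+a_l,\qquad B_l=\frac{\Delta\,\mathrm{sgn}\,l}{2|l|^{\alpha_p}}+b_l.\tag{4}$$

Here $J\neq0$, $\Delta>0$ and $\alpha_h,\alpha_p\in(0,\infty]$. The power laws are omitted at $l=0$, and an infinite exponent means that the corresponding term is absent. The sequences $a_l=a_{-l}$ and $b_l=-b_{-l}$ are real and finitely supported. We set $\mu=\sum_la_l$.

In the conventions of Ref. [1], the state is a product over $0<k<\pi$ of factors $(u_k+v_kc_k^\dagger c_{-k}^\dagger)|0\rangle$ with real coefficients. Dropping an additive constant in $H$, we have

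$$\partial_\beta\begin{pmatrix}u_k\\v_k\end{pmatrix}=\begin{pmatrix}-G_k&F_k\\F_k&G_k\end{pmatrix}\begin{pmatrix}u_k\\v_k\end{pmatrix},\qquad G_k=\sum_lA_l\cos kl,\quad F_k=\sum_lB_l\sin kl.\tag{5}$$

We take $N\to\infty$ first. The sums converge uniformly away from $k=0$, so all two-point functions have a limit.

Writing $(u_k,v_k)\propto(\cos\frac\theta2,\sin\frac\theta2)$ turns Eq. (5) into

$$\partial_\beta\theta=2(G_k\sin\theta+F_k\cos\theta),\qquad\theta|_{\beta=0}=\theta_0(k)=\arctan\frac{\gamma\sin k}{h-\cos k}.\tag{6}$$

The solution is smooth for $0<k\le\pi$ and vanishes at $k=\pi$. We extend it as an odd function of $k$. The scalar symbol of Ref. [1] is then $\mathcal G(k)=e^{-i\theta(k)}$. With $G_k+iF_k=\epsilon_ke^{i\chi_k}$, Eq. (6) integrates to

$$\tan\frac{\theta+\chi_k}{2}=e^{2\beta\epsilon_k}\,m_k,\qquad m_k=\tan\frac{\theta_0+\chi_k}{2}.\tag{7}$$

The factor $m_k$ is the initial amplitude of the growing eigenvector of Eq. (5) relative to the decaying one. Suppose that it vanishes as a power of $k$. A bounded $\epsilon_k$ can never compensate for this zero, while a power-law divergence compensates for it at every $\beta>0$. A logarithmic divergence makes $e^{2\beta\epsilon_k}$ a power of $k$ with a $\beta$-dependent exponent, so the two factors compete.

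The simplest example, which we call the *minimal model*, has $A_l=1/(2|l|)$, $A_0=\mu$ and no pairing. Then $G_k=\mu-\log(2\sin\frac k2)$, and

$$\tan\frac\theta2=\frac{e^{2\beta\mu}\tan(\theta_0/2)}{(2\sin\frac k2)^{2\beta}}\sim\frac{\gamma\,e^{2\beta\mu}}{2(h-1)}\,k^{1-2\beta}\qquad(k\to0^+).\tag{8}$$

Here and below, $\sim$ means that the ratio of the two sides tends to one. Equation (8) shows that $\theta(0^+)$ jumps from $0$ to $\pi$ at $\beta=1/2$.

In general we describe the state by its *profile* in logarithmic scale and by its infrared value,

$$f(s)=\theta(e^{-s}),\qquad\nu=\frac1\pi\lim_{s\to\infty}f(s).\tag{9}$$

If $\nu$ is an integer, $\mathcal G$ is continuous and has winding number $\nu$.

To define the phases we use the diagnostics of Ref. [1]: the entropy $S_\ell$ of $\ell$ consecutive sites, the string correlator $\rho^{\rm str}_\ell$, and the spin correlator $\rho^x_\ell$.

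- A state is *trivial* if $S_\ell$ is bounded, $\rho_\ell^{\rm str}$ has a positive limit and $\rho_\ell^x\to0$.
- It is *topological* if the same holds with the two correlators exchanged.
- It is *critical-like* if $S_\ell/\log\ell$ has a positive limit and both correlators tend to zero.

On the marginal line we set

$$\delta=2J(\beta-\beta_c),\qquad w=m_0e^{2\beta_c\mu},\qquad m_0=\begin{cases}\dfrac{\gamma}{2(h-1)},&\alpha_p>2,\\[2mm]\dfrac{\gamma}{2(h-1)}+\dfrac{\Delta}{2J},&\alpha_p=2,\\[2mm]\dfrac{\pi\Delta}{4J\,\Gamma(\alpha_p)\sin(\pi\alpha_p/2)},&1\le\alpha_p<2.\end{cases}\tag{10}$$

**Theorem 1.** *For every $\beta>0$ the deformed state has the phase given in the table of Sec. 1. At $\beta=\beta_c>0$ it is trivial if $\alpha_p<2$. If $\alpha_p\ge2$ it is critical-like, with $\nu=\nu_c=\frac2\pi\arctan w$. In particular, within the family (4) the phase changes at some $\beta\in(0,\infty)$ if and only if $\alpha_h=1<\alpha_p$ and $J>0$.*

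Appendix A computes $\nu$ in all regimes. Sections 3 and 4 complete the proof by showing that $\nu=0$, $\nu=1$ and $0<\nu<1$ give the three phases, in the order listed.

To control the approach to $\beta_c$ we need estimates that are uniform in $\beta$. We call a $C^2$ profile *$M$-regular* if $\theta(\pi)=0$ and

$$\int_{-\log\pi}^\infty\big(|f'|+|f''|\big)\,ds\le M.\tag{11}$$

This implies $|f|,|f'|\le M$. The next statement is also proved in Appendix A.

**Lemma 1.**

*(i) For each $\beta>0$ the profile is $M$-regular for some $M$, and $f-\pi\nu=O(1/s)$. On the marginal line, $M$ can be chosen uniformly for bounded $\beta$.*

*(ii) On the marginal line with $\alpha_p\ge2$, as $\delta\to0^\pm$,*

$$\int_0^\infty\big|f(u/|\delta|)-2\arctan(we^{\pm u})\big|^{3/2}du\to0.\tag{12}$$

*(iii) On the marginal line with $1\le\alpha_p<2$, we have $|f(s)|\le C/(1+s)$ uniformly for $s\ge0$ and $0\le\beta\le\beta_c$. As $\delta\to0^+$,*

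$$\int_{-\delta s_*}^\infty\big|f(s_*+u/\delta)-2\arctan(we^{u})\big|^{3/2}du\to0,\tag{13}$$

*where $s_*\sim\delta^{-1}\log(1/\delta)$ is the larger root of $\delta s=\log s$.*

One may wonder whether a more elaborate quadratic generator could produce a transition with a faster power law. To answer this, call a single-particle matrix on $\mathbb Z^d$, with finitely many orbitals per site, *$\alpha$-decaying* if its blocks are $O((1+r)^{-\alpha})$ at distance $r$.

**Theorem 2.**

*(i) Let $\alpha>d$, let $H_0$ and $H$ be quadratic and $\alpha$-decaying, and let $H_0$ be gapped. Then the deformed states are the ground states of a real-analytic path of gapped $\alpha$-decaying Hamiltonians, for all finite $\beta$. Translation invariance is not required.*

*(ii) For every $d$ there are a gapped nearest-neighbor $H_0$ and a $d$-decaying quadratic $H$ for which the topological invariant of the deformed state jumps from $0$ to $\pm1$ at $\beta=1/2$.*

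The proof is in Appendix C. Part (i) is an imaginary-time analogue of the conservation of the Chern number under unitary evolution [10]. The threshold matches the one found by Gong, Guaita and Cirac for paths of gapped Hamiltonians [11]. They connect distinct phases by interpolating through a chosen discontinuous Bloch Hamiltonian. In part (ii), a single fixed generator carries the state through the transition.

## 3 Entanglement across the transition

Near $\beta_c$ the symbol changes slowly over many length scales. The Szegő and Fisher–Hartwig asymptotics concern a fixed symbol and do not cover this limit. We first give a formula that does, and then apply it to each regime.

### 3.1 Entanglement entropy from a scale-dependent symbol

Let $T_\ell(\mathcal G)$ be the $\ell\times\ell$ Toeplitz matrix of $\mathcal G$. In the Majorana basis, the correlation matrix of the interval has off-diagonal blocks $T_\ell$ and $T_\ell^\dagger$. Its eigenvalues are therefore $\pm\lambda_i$, where the $\lambda_i\in[0,1]$ are the singular values of $T_\ell$. With $\kappa=\sqrt{1-\lambda^2}$, the entropy is [12]

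$$S_\ell=\sum_{i=1}^\ell\sigma(\kappa_i),\qquad\sigma(\kappa)=-\sum_\pm\frac{1\pm\lambda}{2}\log\frac{1\pm\lambda}{2}.\tag{14}$$

Define

$$c_{\rm eff}(g)=\frac{3}{\pi^2}\int_{-\infty}^\infty\sigma(g\,\mathrm{sech}\,v)\,dv,\qquad I_\ell=\int_0^{\log\ell}|\sin f(s)|^{3/2}ds.\tag{15}$$

The substitution $1-\lambda^2=g^2\,\mathrm{sech}^2v$ and an integration by parts identify $c_{\rm eff}$ with the effective central charge of a jump found in Refs. [1, 13]. The same function describes a defect in a critical Ising chain [14], and $c_{\rm eff}(1)=1/2$. Since $\sigma'(\kappa)=(\kappa/\lambda)\,\mathrm{artanh}\,\lambda\le C\kappa^{1/2}$, we have

$$0\le c_{\rm eff}'(g)\le Cg^{1/2},\qquad c_{\rm eff}(g)\le Cg^{3/2}.\tag{16}$$

**Theorem 3.** *For all $M,\eta>0$ there is a constant $C$ such that, for every $M$-regular profile and every $\ell\ge1$,*

$$\Big|S_\ell-\frac13\int_0^{\log\ell}c_{\rm eff}\big(|\sin f(s)|\big)\,ds\Big|\le\eta I_\ell+C.\tag{17}$$

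Each length scale $e^s$ thus contributes as if the symbol had a jump of the size seen at momentum $e^{-s}$. The closest earlier work we know is that of Ares, Esteve, Falceto and Zimborás [15], who treated fixed, logarithmically varying symbols by a conjectured truncation of Szegő's formula. The proof of Theorem 3 is in Appendix B.

### 3.2 Entanglement in the different long-range regimes

**Fixed deformation strength:** If $\nu$ is an integer, Lemma 1(i) gives $I_\infty<\infty$. Equations (16) and (17) then give an area law. If $0<\nu<1$, dividing Eq. (17) by $\log\ell$ and letting $\eta\to0$ gives $S_\ell\sim\frac13c_{\rm eff}(\sin\pi\nu)\log\ell$.

**Marginal line, $\alpha_p\ge2$:** At $\beta_c$ the effective central charge is $c_{\rm eff}(2w/(1+w^2))$.

Near $\beta_c$, multiply Eq. (17) by $|\delta|$ and set $u=|\delta|s$. By Eq. (12), $|\delta|I_\infty$ stays bounded, so the error disappears when we take $\delta\to0$ and then $\eta\to0$. Equation (16) and Hölder's inequality allow us to replace $f$ by its limit. Hence, if $\delta\to0^\pm$ and $|\delta|\log\ell\to t\in(0,\infty]$,

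$$|\delta|\,S_\ell\to\frac13\int_0^tc_{\rm eff}\big(\mathrm{sech}(\log w\pm u)\big)\,du.\tag{18}$$

The entropy saturates at a value proportional to $1/|\beta-\beta_c|$. The saturation length $\xi$ has $\log\xi$ of order $1/|\beta-\beta_c|$, so it diverges faster than any power.

**Marginal line, $1\le\alpha_p<2$:** By Lemma 1(iii), $S_\ell$ is bounded uniformly in $\ell$ and in $\beta\le\beta_c$. On the other side the same argument applies with Eq. (13). If $\delta\to0^+$ and $\delta(\log\ell-s_*)\to t\in(-\infty,\infty]$,

$$\delta\,S_\ell\to\frac13\int_{-\infty}^{t}c_{\rm eff}\big(\mathrm{sech}(\log w+u)\big)\,du.\tag{19}$$

For $t=\infty$ the right-hand side is independent of all couplings.

## 4 Correlation functions across the transition

After a Jordan–Wigner transformation, the two correlators are Toeplitz determinants [1]:

$$\rho_\ell^{\rm str}=|\langle\sigma_1^z\cdots\sigma_\ell^z\rangle|=\rho^{(0)}_\ell,\qquad\rho_\ell^x=|\langle\sigma_0^x\sigma_\ell^x\rangle|=\rho_\ell^{(1)},\qquad\rho_\ell^{(j)}=|\det T_\ell(e^{-ijk}\mathcal G)|.\tag{20}$$

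We use three standard results, in which $V_n$ denotes the Fourier coefficients of a continuous complex function $V$ on the circle.

- *Strong Szegő theorem* [16]. If $\sum_n|n||V_n|^2<\infty$, then $e^{-\ell V_0}\det T_\ell(e^V)\to\exp\sum_{n\ge1}nV_nV_{-n}$.
- *Index theorem* [17]. The semi-infinite Toeplitz operator of a continuous, nowhere vanishing symbol is Fredholm. Its index is minus the winding number.
- *Fisher–Hartwig theorem for one jump* [18]. Let $-1<t<1$, and let $\sum_n|n|^p|V_n|<\infty$ for some $p>1+t^2$. The symbol $e^{V(k)}e^{it(k-\pi)}$, $0<k<2\pi$, has $\det T_\ell\sim Ee^{\ell V_0}\ell^{-t^2}$ with $E\ne0$.

**Theorem 4.** *Let $f$ be $M$-regular with $f-\pi\nu\in L^2(0,\infty)$. If $\nu\in\{0,1\}$, then $\rho_\ell^{(1-\nu)}\to0$, while $\rho_\ell^{(\nu)}$ has a positive limit satisfying*

$$-\log\rho_\infty^{(\nu)}=\frac1{\pi^2}\int_0^\infty\big(f(s)-\pi\nu\big)^2ds+O(1).\tag{21}$$

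*The error is bounded in terms of $M$ alone. If $0<\nu<1$, both correlators tend to zero.*

*Proof.* Let $\nu\in\{0,1\}$, and let $\phi$ be the odd extension of $\theta-\nu(\pi-k)$. It is continuous on the circle, and $e^{-i\nu k}\mathcal G=(-1)^\nu e^{-i\phi}$. The real part of Eq. (B1) gives $\pi n|\phi_n|=|\phi(1/n)+\mathrm{Re}\,r_n|$, where the $r_n$ and $\sum_n|r_n|/n$ are bounded. Since $\phi$ has bounded variation,

$$\sum_{n\ge1}n|\phi_n|^2=\frac1{\pi^2}\sum_{n\ge1}\frac{\phi(1/n)^2}{n}+O(1)=\frac1{\pi^2}\int_0^\infty(f-\pi\nu)^2ds+O(1).$$

Szegő's theorem with $V=-i\phi$ gives Eq. (21).

The symbol of the other correlator has non-zero winding number. Its Toeplitz operator or the adjoint therefore has a null vector. Truncating this vector to $\ell$ sites shows that the smallest singular value of the finite matrix tends to zero. The other singular values are at most one, so the determinant tends to zero.

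If $0<\nu<1$, we use $|\det T_\ell|^2=\prod_i(1-\kappa_i^2)\le e^{-\sum_i\kappa_i^2}$. The sum diverges by Eq. (B3) with $m=1$. The same argument applies to $-e^{-ik}\mathcal G$, whose angle $\theta+k-\pi$ is also regular. ∎

Together with Sec. 3.2 and Appendix A, this proves Theorem 1. We now extract the critical behavior. The differences in Eqs. (12) and (13) are bounded, so they also tend to zero in $L^2$.

**Marginal line, $\alpha_p\ge2$:** Inserting Eq. (12) into Eq. (21) gives

$$-\log\rho_\infty^{\rm str}\sim\frac{\mathcal A(w)}{2J(\beta_c-\beta)}\quad(\beta\uparrow\beta_c),\qquad-\log\rho_\infty^{x}\sim\frac{\mathcal A(1/w)}{2J(\beta-\beta_c)}\quad(\beta\downarrow\beta_c),\tag{22}$$

where

$$\mathcal A(w)=\frac4{\pi^2}\int_0^w\frac{\arctan^2x}{x}\,dx.$$

Both order parameters vanish faster than any power of $|\beta-\beta_c|$.

For the minimal model we also obtain the exponents at $\beta_c=1/2$. By Eq. (8), $\theta$ is then smooth on $[0,2\pi]$ and odd about $\pi$. The function $\phi=\theta-\nu_c(\pi-k)$ and its first derivative take equal values at the two endpoints, so $\phi_n=O(n^{-3})$. The Fisher–Hartwig theorem applies with $t=\nu_c$ and with $t=\nu_c-1$, and it yields

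$$\rho_\ell^{\rm str}\sim C\,\ell^{-\nu_c^2},\qquad\rho_\ell^x\sim C'\,\ell^{-(1-\nu_c)^2},\qquad\nu_c=\frac2\pi\arctan\frac{\gamma e^\mu}{2(h-1)}.\tag{23}$$

When $\gamma e^\mu=2(h-1)$, both exponents equal $1/4$ and $c_{\rm eff}=1/2$. The critical state then has the emergent Kramers–Wannier symmetry introduced in Ref. [1], and the two amplitudes in Eq. (22) coincide. This holds, for example, for the values $h=3/2$, $\gamma=1$, $\mu=0$ used there.

**Marginal line, $1\le\alpha_p<2$:** By Lemma 1(iii), the integral in Eq. (21) is bounded uniformly on the trivial side. Therefore

$$\inf_{0\le\beta\le\beta_c}\rho_\infty^{\rm str}>0,\qquad\rho_\infty^{\rm str}=0\quad\text{for }\beta>\beta_c.\tag{24}$$

The topological order parameter turns on continuously. The integral of $(\pi-2\arctan(we^u))^2$ over $u>-\delta s_*$ is $\pi^2\delta s_*+O(1)$, so Eqs. (13) and (21) give

$$-\log\rho_\infty^x\sim s_*\sim\frac1\delta\log\frac1\delta\qquad(\delta\to0^+).\tag{25}$$

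For $\alpha_p=1$ and $J=1$ we have $\delta=2\beta$. Equations (19) and (25) then quantify the immediate flow to the topological phase found in Ref. [1].

## 5 Signatures in the entanglement spectrum and the partition function

The single-particle entanglement energies are $2\,\mathrm{artanh}\,\lambda_i$. In the trivial phase, $\min_i\lambda_i\ge\prod_i\lambda_i=\rho_\ell^{\rm str}$, so the lowest energy stays away from zero as $\ell\to\infty$. For $\beta>\beta_c$, the proof of Theorem 4 shows that $\min_i\lambda_i\to0$. The many-body entanglement levels then form pairs with vanishing splitting. For $1<\alpha_p<2$, Eq. (24) shows that this entanglement gap closes discontinuously.

We next consider the boundary partition function $\mathcal N(\beta)=\langle\psi(0)|e^{2\beta H}|\psi(0)\rangle$, whose singularities at imaginary $\beta$ define dynamical phase transitions [19]. Reference [1] reports no singularity at finite real $\beta$ in its models.

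**Theorem 5.** *On the marginal line, $\Phi(\beta)=\lim_{N\to\infty}N^{-1}\log\mathcal N(\beta)$ is infinitely differentiable for $\beta>0$ and real-analytic for $\beta\ne\beta_c$. If $\alpha_p\ge2$, its Taylor series at $\beta_c$ has zero radius of convergence.*

*Proof.* The pair $\pm k$ contributes

$$\log\Big[e^{-2\beta\epsilon_k}\cos^2\frac{\theta_0+\chi_k}2+e^{2\beta\epsilon_k}\sin^2\frac{\theta_0+\chi_k}2\Big]$$

to $\log\mathcal N$. This is at most $2\beta\epsilon_k$ in modulus, and the finite-$N$ sums satisfy $\epsilon_k\le C(1+|\log k|)$. The limit therefore exists by dominated convergence.

Momenta bounded away from zero contribute an analytic function of $\beta$. Put $y=\log m_k+2\beta\epsilon_k$ and $L(y)=\log(1+e^{2y})$, with $k=e^{-s}$. For a large fixed $s_0$, the function $2\pi\Phi$ differs by an analytic function from

$$\Psi(\beta)=\int_{s_0}^\infty e^{-s}L(y)\,ds,\qquad\text{with}\qquad\Psi^{(n)}(\beta)=\int_{s_0}^\infty e^{-s}(2\epsilon_k)^nL^{(n)}(y)\,ds.\tag{26}$$

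All derivatives exist, because $\epsilon_k=O(s)$ and $L^{(n)}$ is bounded for $n\ge1$. In a complex neighborhood of any $\beta\neq\beta_c$, Eq. (A3) gives $|\mathrm{Re}\,y|\ge1$ for all large $s$. Hence $\Psi$ is analytic at such points.

Now let $\alpha_p\ge2$ and $\beta=\beta_c$. By Appendix A, $y=\log w+y_1/s+O(s^{-2})$ for some constant $y_1$, and $\epsilon_k=Js+\mu+O(1/s)$. The poles of $L'=1+\tanh$ are $z_j=i\pi(j+\frac12)$, so for $n\ge2$

$$L^{(n)}(y)=(-1)^{n-1}(n-1)!\sum_{j\in\mathbb Z}(y-z_j)^{-n}.$$

It follows that

$$\frac{(-1)^{n-1}\Psi^{(n)}(\beta_c)}{(2J)^n\,n!\,(n-1)!}=\int_{s_0}^\infty\frac{s^ne^{-s}}{n!}\Big[\Big(\frac{\epsilon_k}{Js}\Big)^n\sum_j(y-z_j)^{-n}\Big]ds.\tag{27}$$

Write $\log w-i\pi/2=Re^{i\varphi}$. The bracket is bounded by $C_1^n$ for some $C_1$, and the weight $s^ne^{-s}/n!$ gives mass at most $(e\eta)^n$ to $s<\eta n$. For small fixed $\eta$, this range contributes $o(R^{-n})$.

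For $s\ge\eta n$ the bracket is $O(R^{-n})$ uniformly, and the poles other than $\pm i\pi/2$ contribute $o(R^{-n})$. Under the weight, $s/n\to1$ in probability. The right-hand side of Eq. (27) is therefore

$$2R^{-n}\big(\mathrm{Re}[Ze^{-in\varphi}]+o(1)\big),\qquad Z=\exp\big(\mu/J-y_1e^{-i\varphi}/R\big)\neq0.$$

Since $\sin\varphi\ne0$, two consecutive values of $\mathrm{Re}[Ze^{-in\varphi}]$ cannot both be small. Thus, for some $c>0$, we have $|\Psi^{(n)}(\beta_c)|/n!\ge c\,(n-1)!\,(2J/R)^n$ for infinitely many $n$. ∎

## 6 Conclusions

A Gaussian deformation can take a trivial state through a sharp topological transition at finite strength. For the couplings (4), this requires $1/r$ hopping of the appropriate sign together with faster-decaying pairing. The hopping supplies a gain that is a $\beta$-dependent power of the momentum. The faster pairing leaves a power-law zero for this gain to overcome. No finite-range coupling needs to be tuned, and no power law faster than $r^{-d}$ can replace the marginal one.

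Several questions remain open. We derived the correlation exponents at $\beta_c$ only for the minimal model, and the non-analyticity of the free energy only for $\alpha_p\ge2$. We did not treat the critical initial state, which Ref. [1] also considers. Finally, our proofs rely on Gaussianity, so they do not decide whether Eq. (1) survives interactions in the initial state or in the generator.

## Appendix A: Infrared form of the deformed symbol

We compute $\nu$ and prove Lemma 1. The tails contribute $J\,\mathrm{Re}\,\mathrm{Li}_{\alpha_h}(e^{ik})$ to $G_k$ and $\Delta\,\mathrm{Im}\,\mathrm{Li}_{\alpha_p}(e^{ik})$ to $F_k$. For $0<k<2\pi$ and non-integer $\alpha$,

$$\mathrm{Li}_\alpha(e^{ik})=\Gamma(1-\alpha)\Big(\sin\frac{\pi\alpha}2+i\cos\frac{\pi\alpha}2\Big)k^{\alpha-1}+\sum_{j\ge0}\zeta(\alpha-j)\frac{(ik)^j}{j!}.\tag{A1}$$

For integer $\alpha$, the first term and the term $j=\alpha-1$ are together replaced by

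$$\frac{(ik)^{\alpha-1}}{(\alpha-1)!}\Big[\sum_{j=1}^{\alpha-1}\frac1j-\log(-ik)\Big].$$

These series can be differentiated term by term.

Since $\theta$ is jointly smooth in $k\in(0,\pi]$ and $\beta$, only large $s=-\log k$ needs attention. We use two abbreviations.

- $\mathcal E$ is any function of $s$ that decays exponentially together with its first two derivatives.
- $\mathcal R$ is any function $\varphi(1/s)+\mathcal E$, where $\varphi$ is analytic at the origin and $\varphi(0)=0$. Thus $\mathcal R=\mathrm{const}/s+O(s^{-2})$, and its first two derivatives are $O(s^{-2})$.

In this notation $\theta_0=k\,(\frac{\gamma}{h-1}+\mathcal E)$, and

$$F_k=\begin{cases}k^{\alpha_p-1}\Big(\dfrac{\pi\Delta}{2\Gamma(\alpha_p)\sin(\pi\alpha_p/2)}+\mathcal E\Big),&0<\alpha_p<2,\\[2mm]k\,(\Delta s+\mathrm{const}+\mathcal E),&\alpha_p=2,\\[1mm]k\,(\mathrm{const}+\mathcal E),&\alpha_p>2.\end{cases}$$

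The flow (6) never moves $\theta+\chi$ across a multiple of $\pi$. Whenever $0<\theta_0+\chi<2\pi$, Eq. (7) therefore reads

$$\theta=\pi-\chi-2\arctan\Big(e^{-2\beta\epsilon}\cot\frac{\theta_0+\chi}{2}\Big).\tag{A2}$$

**Bounded generator, $\alpha_h>1$ and $\alpha_p\ge1$:** Here $G=G_0+\mathcal E$ and $F=F_0+\mathcal E$. The solution of Eq. (6) depends smoothly on $(G,F,\theta_0)$, so $f=\pi\nu+\mathcal E$.

If $\alpha_p>1$, then $F_0=0$ and $\nu=0$. If $\alpha_p=1$, then $F_0=\pi\Delta/2$ and $G_0+iF_0=\epsilon_0e^{i\chi_0}$ with $0<\chi_0<\pi$. In that case

$$\pi\nu=2\arctan\Big(e^{2\beta\epsilon_0}\tan\frac{\chi_0}2\Big)-\chi_0\in(0,\pi).$$

**Power-law divergence, $\alpha=\min(\alpha_h,\alpha_p)<1$:** Here $\epsilon=e^{(1-\alpha)s}(c+\mathcal E)$ with $c>0$, and $\chi=\chi_0+\mathcal E$. By Eq. (A1):

- if $\alpha_h<\alpha_p$, then $\chi_0=0$ for $J>0$ and $\chi_0=\pi$ for $J<0$;
- if $\alpha_p<\alpha_h$, then $\chi_0=\pi/2$;
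- if $\alpha_p=\alpha_h$, then $\chi_0\in(0,\pi)$ and $\cot\chi_0=(J/\Delta)\tan(\pi\alpha/2)$.

For small $k$ we have $c'k\le\theta_0+\chi\le3\pi/2$ with some $c'>0$. This is clear if $\chi_0>0$. If $\chi_0=0$, then $\chi>0$ for $\alpha_p\le2$, while $\chi=O(k^{2-\alpha_h})=o(\theta_0)$ for $\alpha_p>2$.

The cotangent in Eq. (A2) and its derivatives thus grow at most exponentially in $s$, whereas $e^{-2\beta\epsilon}$ decays doubly exponentially. Hence $f=\pi-\chi_0+\mathcal E$, and $\nu=1-\chi_0/\pi$ for every $\beta>0$.

**Logarithmic divergence, $\alpha_h=1\le\alpha_p$:** Here $G=Js+\mu+\mathcal E$ and $F/G=\mathcal R$. If $J<0$, then $\chi=\pi+\mathcal R$, and Eq. (A2) gives $f=\mathcal R$. So $\nu=0$.

Let $J>0$. Then $\chi=\mathcal R$ and $\epsilon=Js+\mu+\mathcal R$. Put $q=0$ for $\alpha_p\ge2$ and $q=1$ for $\alpha_p<2$. The expansions of $\theta_0$ and $F/G$ give

$$m_k=m_0\,s^{-q}e^{-2J\beta_cs}(1+\mathcal R),$$

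with $\beta_c$ and $m_0$ as in Eqs. (1) and (10). For $s\ge s_0$, where $s_0$ does not depend on $\beta$, Eq. (7) becomes

$$f=2\arctan e^{y}-\chi,\qquad y=\log w+\delta s-q\log s+\tilde y.\tag{A3}$$

The remainder is $\tilde y=\mathcal R+\delta(\mu/J+\mathcal R)$, and both terms $\mathcal R$ are independent of $\beta$.

It follows that $\nu=0$ for $\delta<0$ and $\nu=1$ for $\delta>0$. At $\delta=0$ we get $\nu=\nu_c$ if $q=0$, and $\nu=0$ if $q=1$. In each case $f-\pi\nu=O(1/s)$. For $q=1$ and $\delta\le0$ this bound is uniform in $\beta$, which is the first claim of Lemma 1(iii).

**Uniform regularity:** We have

$$(f+\chi)'=y'\,\mathrm{sech}\,y,\qquad(f+\chi)''=(y''-y'^2\tanh y)\,\mathrm{sech}\,y.$$

The function $\bar y=y-\tilde y$ is convex, so it has at most two intervals of monotonicity. Hence $\int|\bar y'|\,\mathrm{sech}\,\bar y\,ds\le2\pi$. Uniformly for bounded $\beta$, the functions $\tilde y$ and $y'$ are bounded, while $\tilde y'$, $y''$, $\chi'$ and $\chi''$ are $O(s^{-2})$. In particular $\mathrm{sech}\,y\le C\,\mathrm{sech}\,\bar y$. Equation (11) therefore holds with a uniform $M$, which completes Lemma 1(i).

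**Scaling limits:** In Eqs. (12) and (13) we have $du=|\delta|\,ds$. The range $s<s_0$ and the term $\chi=O(1/s)$ therefore contribute $O(|\delta|)$ and can be dropped.

For $q=0$, the remaining difference is at most $C|\tilde y|e^{-u}$. The remainder $\tilde y$ is bounded and tends to zero at fixed $u>0$. Dominated convergence gives Eq. (12).

For $q=1$, put $s=s_*+u/\delta$. Since $\delta s_*=\log s_*$,

$$y=\log w+u-\log\Big(1+\frac{u}{\log s_*}\Big)+\tilde y.$$

For $s\ge s_*/2$ and small $\delta$, the third term is at most $|u|/2$ in modulus. Both $2\arctan e^y$ and its pointwise limit $2\arctan(we^u)$ are then within $Ce^{-|u|/2}$ of the step function $\pi\mathbf 1_{u>0}$, so dominated convergence applies.

For $s\le s_*/2$ we have $|f|\le Ce^{\delta s}/(1+s)\le C\sqrt{s_*}/(1+s)$. On this range $\int|f|\,du\le C\delta\sqrt{s_*}\log s_*\to0$, and the integral of $\arctan(we^u)$ also tends to zero. Both functions are bounded, so Eq. (13) follows. ∎

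## Appendix B: Proof of the entropy formula

We first compute polynomial moments, in the spirit of Landau and Widom [20]. We then pass to the entropy with a Schatten-norm bound, a strategy used for Fermi gases in Ref. [21]. Constants may depend on $M$ and on the order of a moment, but not on $\ell$ or otherwise on the profile.

Regard $\mathcal G$ as the unitary operator on $\ell^2(\mathbb Z)$ with entries $\mathcal G_{x-x'}$, where $\mathcal G_n=\int\frac{dk}{2\pi}e^{-ink}\mathcal G(k)$. Let $P_\ell$ project onto the sites $1,\dots,\ell$, and set $K=(1-P_\ell)\mathcal GP_\ell$. Since $T_\ell^\dagger T_\ell+K^\dagger K=P_\ell$, the $\kappa_i$ are the singular values of $K$. We write $\|\cdot\|_p$ for Schatten norms.

**Fourier coefficients:** Let $\phi\in C^2(0,\pi]$ satisfy $\sup|\phi|+\int_0^\pi(|\phi'|+k|\phi''|)\,dk\le C$. By Eq. (11), this holds for $\theta$ and for $\mathcal G$. We claim that, for $n\ne0$,

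$$in\int_0^\pi e^{-ink}\phi\,dk=\phi(1/|n|)-(-1)^n\phi(\pi)+r_n,\qquad\sup_n|r_n|+\sum_{n\neq0}\frac{|r_n|}{|n|}\le C.\tag{B1}$$

Integration by parts gives

$$r_n=\int_0^{1/|n|}(e^{-ink}-1)\phi'\,dk+\int_{1/|n|}^\pi e^{-ink}\phi'\,dk,$$

which is bounded. A second integration by parts in the last term gives

$$|r_n|\le|n|\int_0^{1/|n|}k|\phi'|\,dk+\frac2{|n|}\Big(|\phi'(\pi)|+\int_{1/|n|}^\pi|\phi''|\,dk\Big).$$

The hypothesis bounds $|\phi'(\pi)|$. Divide by $|n|$ and sum, using $\sum_{1\le n\le1/k}1\le1/k$ and $\sum_{n\ge1/k}n^{-2}\le2k$. This proves Eq. (B1).

Now $\mathcal G_n=\frac1\pi\mathrm{Re}\int_0^\pi e^{-ink}\mathcal G\,dk$ and $\mathcal G(\pi)=1$. With $g_n=\sin\theta(1/n)$ we obtain

$$\mathcal G_n=-\frac{g_{|n|}-\mathrm{Im}\,r_n}{\pi n},\qquad|\mathcal G_n|\le\frac C{|n|},\qquad\sum_{n\ge1}|g_{n+1}-g_n|\le M.\tag{B2}$$

**Moments:** We show that, for every integer $m\ge1$,

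$$\mathrm{Tr}(K^\dagger K)^m=\frac1{\pi^2}\int_0^{\log\ell}ds\int_{-\infty}^\infty dv\,\big(\sin f(s)\,\mathrm{sech}\,v\big)^{2m}+O(1).\tag{B3}$$

*Step 1: the two ends decouple.* Let $K_-$ and $K_+$ consist of the rows of $K$ to the left and to the right of the interval. Then $K^\dagger K=K_-^\dagger K_-+K_+^\dagger K_+$. By Eq. (B2), each column of $K_-$ in the right half of the interval has squared norm $O(1/\ell)$. The same holds for $K_+$ in the left half, so $\|K_-K_+^\dagger\|_2\le C$. Every mixed term of the trace contains, cyclically, both $K_-K_+^\dagger$ and its adjoint, and is therefore $O(1)$.

Up to a relabeling of rows and columns, $K_\pm=X_\pm P_\ell$, where $(X_\pm)_{ij}=\mathcal G_{\pm(i+j-1)}$ for $i,j\ge1$. These Hankel matrices are real symmetric contractions, and Eq. (B2) gives $\|[P_\ell,X_\pm]\|_2\le C$. In $P_\ell X_\pm^{2m}P_\ell$, insert $1=P_\ell+(1-P_\ell)$ between the factors $X_\pm^2$. Every term except $(P_\ell X_\pm^2P_\ell)^m$ contains two factors of bounded Hilbert–Schmidt norm. Hence

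$$\mathrm{Tr}(K^\dagger K)^m=\sum_\pm\sum_{j\le\ell}(X_\pm^{2m})_{jj}+O(1).\tag{B4}$$

*Step 2: powers of the Hilbert matrix.* Let $Y_{ij}=\mathcal Y(i-\frac12,j-\frac12)$, where $\mathcal Y(x,x')=1/(\pi(x+x'))$. The iterates of this kernel on $(0,\infty)$ are

$$\mathcal Y^p(x,x')=\frac{\tau^{*p}(\log(x/x'))}{\sqrt{xx'}},\qquad\tau(t)=\frac{\mathrm{sech}(t/2)}{2\pi}.$$

The Fourier transform of $\tau$ is $\mathrm{sech}\,\pi\omega$, and its convolution powers satisfy $\tau^{*p}(t)\le Ce^{-|t|/4}$.

The summand of $(Y^p)_{ij}$ is convex and decreasing in each intermediate variable. The sum is thus at most the corresponding integral over $(0,\infty)^{p-1}$, and at least the integral over $(\frac12,\infty)^{p-1}$. For $i=j$ these integrals differ by at most $Cj^{-1}\int_0^{1/2}(x/j)^{1/2}\,dx/x$. Therefore

$$(Y^p)_{ij}\le\frac{C}{\sqrt{ij}},\qquad(Y^p)_{jj}=\frac{1}{2\pi^2j}\int_{-\infty}^\infty\mathrm{sech}^pv\,dv+O(j^{-3/2}).\tag{B5}$$

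*Step 3: freezing the amplitude.* By Eq. (B2), $(X_\pm)_{ij}=\mp\tilde g_{i+j-1}Y_{ij}$ with $|\tilde g_n-g_n|\le|r_{\pm n}|$. Expand $(X_\pm^{2m})_{jj}$ as a sum over closed paths starting at $j$. By telescoping along a path, the product of its factors $\tilde g$ differs from $g_j^{2m}$ by at most

$$C\sum_{\text{steps }(a,b)}\big(|\tilde g_{a+b-1}-g_a|+|\tilde g_{a+b-1}-g_b|\big).$$

Summing over all paths and using Eq. (B5), we find

$$\sum_{j\le\ell}\big|(X_\pm^{2m})_{jj}-g_j^{2m}(Y^{2m})_{jj}\big|\le C\sum_{a,b\ge1}\frac{|r_{\pm(a+b-1)}|+\sum_{t=a}^{a+b-2}|g_{t+1}-g_t|}{(a+b-1)\sqrt{ab}}.$$

The terms containing $r$ have a bounded sum by Eq. (B1), since $\sum_{a+b=n+1}(ab)^{-1/2}\le C$. In the remaining terms, the coefficient of $|g_{t+1}-g_t|$ is at most

$$\sum_{a\le t}\frac1{\sqrt a}\sum_{b\ge1}\frac{1}{\max(t,b)\sqrt b}\le8.$$

The right-hand side is therefore $O(1)$ by Eq. (B2).

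Finally, bounded variation gives $\sum_{j\le\ell}g_j^{2m}/j=\int_0^{\log\ell}\sin^{2m}f\,ds+O(1)$. Equation (B3) now follows from Eqs. (B4) and (B5).

**Small singular values:** We show that

$$\sum_i\kappa_i^{3/2}\le C(1+I_\ell).\tag{B6}$$

Let $\psi$ equal $\mathcal G$ for $|k|\ge1/\ell$ and interpolate linearly in between. The operator $\mathbf 1_{|k|<1/\ell}P_\ell$ has bounded trace norm, because expanding its kernel $e^{ikx}$ in powers of $kx$ gives rank-one terms of norm at most $1/n!$. So $\|(\mathcal G-\psi)P_\ell\|_1\le C$, and we may replace $\mathcal G$ by $\psi$ in $K$. The result is a sum of two compressed Hankel operators, with symbols $\psi(\pm k)$.

By Peller's theorem [22], for $1<p<\infty$ the $p$-th power of the Schatten $p$-norm of such an operator is at most

$$C_p\iint\frac{|\psi(k)-\psi(k')|^p}{|e^{ik}-e^{ik'}|^2}\,dk\,dk'.$$

Take $p=3/2$. For $k,k'\in(0,\pi)$ we have $\psi(-k')=\overline{\psi(k')}$ and

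$$|e^{ik}-e^{-ik'}|\ge|e^{ik}-e^{ik'}|\ge\frac2\pi|k-k'|,\qquad\int_0^\pi\frac{dk}{|e^{ik}-e^{-ik'}|^2}=\frac1{\sin k'}.$$

The double integral is thus bounded by a constant times

$$\int_0^\pi\frac{|\mathrm{Im}\,\psi(k)|^{3/2}}{\sin k}\,dk+\int_0^\pi\!\!\int_0^\pi\frac{|\psi(k)-\psi(k')|^{3/2}}{(k-k')^2}\,dk\,dk'.$$

The first term is at most $C(1+I_\ell)$, where near $k=\pi$ we use $|\theta|\le C(\pi-k)$. In logarithmic variables, the second term is at most

$$\int|\partial_s\psi(e^{-s})|^{3/2}ds\ \int_{-\infty}^\infty\frac{|t|^{3/2}\,dt}{4\sinh^2(t/2)}.$$

This is bounded because $f'$ is bounded and integrable, which proves Eq. (B6).

**From moments to the entropy:** The function $\sigma$ is continuous on $[0,1]$, and $\sigma(\kappa)=o(\kappa^{3/2})$ at the origin. Given $\eta'>0$, cut $\sigma$ off continuously near zero, divide by $\kappa^2$, and apply the Weierstrass theorem in the variable $\kappa^2$. This produces an even polynomial $Q$ with $Q(0)=0$ and $|\sigma-Q|\le\eta'\kappa^{3/2}$ on $[0,1]$.

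Replacing $\sigma$ by $Q$ changes $S_\ell$ by at most $C\eta'(1+I_\ell)$, by Eq. (B6). It changes the integral in Eq. (17) by at most $C\eta'I_\ell$. These constants do not depend on $Q$. For $Q$ itself, the two quantities agree up to $O(1)$ by Eq. (B3). Choosing $\eta'$ small proves Theorem 3. ∎

## Appendix C: The threshold in any dimension

Let $\mathsf H_0$ and $\mathsf H$ be the single-particle matrices, taken in Nambu space if there is pairing. Let $P$ project onto the negative spectrum of $\mathsf H_0$. Conjugation by $e^{\beta H}$ acts on creation operators as $e^{\beta\mathsf H}$. The deformed Gaussian state is therefore specified by the orthogonal projector $P_\beta$ onto $e^{\beta\mathsf H}\,\mathrm{Ran}\,P$. We take this as its definition in infinite volume.

**No transition for $\alpha>d$:** The $\alpha$-decaying matrices form a Banach algebra of bounded operators. By Jaffard's theorem [23], this algebra contains the inverse of each of its elements that is invertible on $\ell^2$. It therefore contains $P$, which is a contour integral of the resolvent of $\mathsf H_0$. Now

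$$P_\beta=e^{\beta\mathsf H}P\,W_\beta^{-1}P\,e^{\beta\mathsf H},\qquad W_\beta=Pe^{2\beta\mathsf H}P+1-P\ \ge\ e^{-2\beta\|\mathsf H\|}.$$

Hence $P_\beta$ lies in the algebra and is real-analytic in $\beta$. The matrices $1-2P_\beta$ have spectrum $\{\pm1\}$ and form the required path. This proves Theorem 2(i).

**A transition at $\alpha=d$:** Let $\Gamma_0,\dots,\Gamma_d$ be anticommuting Hermitian matrices with $\Gamma_j^2=1$, of minimal size. For $h>d$, take

$$\mathsf H_0(k)=\Big(h-\sum_j\cos k_j\Big)\Gamma_0+\sum_j\sin k_j\,\Gamma_j,\qquad\mathsf H(k)=G_k\Gamma_0,\qquad G_k=-\frac12\log\sum_j4\sin^2\frac{k_j}2.$$

Write $1-2P_\beta(k)=\sum_{j=0}^dn_j\Gamma_j$, where $n\in S^d$. Whenever $\sum_j\sin k_j\,\Gamma_j\ne0$, its normalized version and $\Gamma_0$ act as two Pauli matrices. As in Eq. (8), the deformation then multiplies the stereographic coordinate $\vec z=(n_1,\dots,n_d)/(1+n_0)$ by $e^{2\beta G_k}$. If $\pm E_k$ are the bands of $\mathsf H_0$, we get for all $k\neq0$

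$$\vec z(k)=\frac{e^{2\beta G_k}\,(\sin k_1,\dots,\sin k_d)}{E_k+h-\sum_j\cos k_j},\qquad|\vec z(k)|\sim\frac{|k|^{1-2\beta}}{2(h-d)}\quad(k\to0).$$

For $\beta<1/2$, the map $k\mapsto n$ is continuous and misses the pole $\vec z=\infty$, so its degree is zero. For $\beta>1/2$ it is again continuous, and $k=0$ is the only preimage of that pole. Near $k=0$ the local coordinate $\vec z/|\vec z|^2$ is a positive multiple of $(\sin k_1,\dots,\sin k_d)$, so the degree is $\pm1$. Up to sign, this degree is the Chern number for even $d$ and the chiral winding number for odd $d$ [24].

It remains to check the decay of the couplings. Suppose that $g$ is smooth away from $k=0$, and that $|\partial^ag|\le C_a|k|^{\eta-|a|}$ for all multi-indices $a$, with $\eta>-d$. Split $g$ by a smooth dyadic partition of unity. Integration by parts bounds the Fourier coefficients of the piece at $|k|\approx2^{-j}$ by $C_p2^{-j(d+\eta)}(1+2^{-j}r)^{-p}$, for any $p$. Summing over $j$ gives $O(r^{-d-\eta})$.

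For $d\ge2$ we apply this to $g=\nabla G$ with $\eta=-1$, and conclude that the couplings of $\mathsf H$ are $O(r^{-d})$. For $d=1$ they equal $\Gamma_0/(2r)$. This proves Theorem 2(ii). ∎

For $\beta\neq1/2$, the same estimate applies to $g=P_\beta(k)-P_\beta(0)$ with $\eta=|1-2\beta|$. On both sides of the transition, the deformed state is thus the ground state of a gapped Hamiltonian with decay exponent $d+|1-2\beta|>d$. This is the class in which the usual topological invariants are stable [11].
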